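# Solitons, moving walls and a nonlinear method of images on a finite interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the nonlinear method of images for the focusing nonlinear Schrödinger equation from the half line to an interval whose endpoints move with different constant velocities. Each endpoint carries an arbitrary Dirichlet, Neumann or Robin condition. Every solution has a conserved scattering coefficient that is periodic in the spectral parameter. The eigenvalue quartets of the half line become infinite orbits, along which the norming constants are related by Gamma functions. Summing over all mirror solitons gives exact $N$-soliton solutions, and we prove that each is determined uniquely by its large-time limit. Finally, we follow the solitons through infinitely many reflections to the instant at which the walls meet, and obtain in closed form the mass left in each mode of the interval.

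## 1. Introduction

Certain boundary conditions (BCs) allow the solitons of an integrable equation to be reflected without loss. The inverse scattering transform explains this by means of mirror solitons placed behind the boundary. Our aim is to carry this description over to two boundaries, where infinitely many mirror solitons are needed.

We study the focusing nonlinear Schrödinger (NLS) equation
$$iq_t+q_{xx}+2|q|^2q=0. \tag{1.1}$$
On the line, a discrete eigenvalue $\lambda=(V+iA)/2$ produces a soliton of amplitude $A$, velocity $2V$ and mass $2A$. Its position and phase are fixed by a norming constant $b(\lambda)$ [1].

On the half line, (1.1) remains integrable under the Robin BC $q_x=\alpha q$ [2–5]. Biondini and Hwang [6] showed that every eigenvalue $\lambda$ then has a mirror eigenvalue $-\lambda^*$, and that
$$b(\lambda)\,b(-\lambda^*)^*=f_\alpha(\lambda),\qquad f_\alpha(k)=\frac{2k-i\alpha}{2k+i\alpha},\qquad f_\infty=-1. \tag{1.2}$$
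Later work treated solitons bound to the wall [7, 8], long-time asymptotics [9–11], vector solitons [12] and time-dependent BCs [13]. All of it concerns one wall.

Less is known for two walls. Fixed walls admit finite-gap solutions [14]. For a uniformly moving wall the linear equation is solvable [15], and the nonlinear one has been studied by adiabatic and numerical methods [16]. A general transform method for moving boundaries was proposed in [17].

Finite domains were raised as an open question in [6]. The obstacle noted there is that two reflections restore the velocity of a soliton, so that infinitely many images must share one eigenvalue. This degeneracy disappears when the walls have different velocities. After a boost, a translation and possibly a time reversal, any such configuration becomes
$$0<x<\ell(t)=2wt,\quad t>0;\qquad (q_x-\alpha q)\big|_{x=0}=0,\qquad (q_x-iwq+\beta q)\big|_{x=\ell}=0. \tag{1.3}$$
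Here $w>0$ and $\alpha,\beta\in\mathbb R\cup\{\infty\}$, with $\infty$ denoting a Dirichlet BC. The second BC is the Robin condition in the rest frame of the moving wall. We prove the following for all $w,\alpha,\beta$.

1. Every solution has conserved scattering data. Eigenvalues with $\operatorname{Re}\lambda\notin\frac w2\mathbb Z$ occur in orbits $\{\lambda+nw,\,-\lambda^*+nw\}_{n\in\mathbb Z}$, and one norming constant determines all the others in its orbit.
2. Any $N$ such orbits, with any norming constants, give an explicit solution of (1.1), (1.3). The soliton solutions of [6] are recovered as $w\to\infty$.
3. Let $q_N$ be an $N$-soliton solution on the line, with distinct eigenvalues and with velocities strictly between those of the walls. Exactly one solution of (1.1), (1.3) satisfies $\|q-q_N\|_{L^2(0,\ell)}\to0$ as $t\to\infty$, and it is one of the explicit solutions.
4. For these solutions, the mass in each mode of the interval has a limit as $t\to0$, given by $2N\times2N$ determinants.

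With time reversed, the last two statements give the exact outcome of compressing $N$ solitons with a piston.

Section 2 introduces the scattering data and states the soliton formula. Section 3 proves that the formula solves the problem. Section 4 treats the limits $t\to\infty$ and $t\to0$, and section 5 discusses related work and open cases. Auxiliary estimates are proved in the appendix.

## 2. Soliton solutions of the NLS equation between two walls

By a solution we mean one for which $q,q_x,q_{xx},q_t$ are continuous up to the walls for $t>0$. The identity $\partial_t|q|^2=-2\partial_x\operatorname{Im}(q^*q_x)$ and the BCs show that the mass $\mathcal M=\int_0^\ell|q|^2dx$ is constant. We set
$$\nu=\mathcal M/w,\qquad f(k)=f_\alpha(k),\qquad g(k)=f_\beta(k-w/2),\qquad \theta=kx-2k^2t.$$
An overdot denotes $\partial_k$, the superscripts $L,R$ denote the columns of a matrix, and $e_1,e_2$ is the standard basis of $\mathbb C^2$.

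### 2.1. Jost solutions and image conditions

The Lax pair of (1.1) is
$$\Phi_x-ik[\sigma_3,\Phi]=Q\Phi,\qquad \Phi_t+2ik^2[\sigma_3,\Phi]=H\Phi, \tag{2.1}$$
where $\sigma_3=\operatorname{diag}(1,-1)$ and
$$Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\qquad H=\begin{pmatrix}i|q|^2&iq_x-2kq\\ iq_x^*+2kq^*&-i|q|^2\end{pmatrix}.$$
The columns of $\Psi=\Phi e^{i\theta\sigma_3}$ satisfy $\psi_t=(H-2ik^2\sigma_3)\psi$. At $x=0$ and for finite $\alpha$,
$$H_{12}=(i\alpha-2k)q,\qquad H_{21}=(i\alpha+2k)q^*. \tag{2.2}$$
Substitution gives Sklyanin's symmetry [3], which also holds for $\alpha=\infty$. If $(\psi_1,\psi_2)^T$ solves the $t$-equation at $x=0$ with parameter $-k^*$, then $(f(k)\psi_2^*,\psi_1^*)^T$ solves it with parameter $k$.

The Galilean transformation
$$q=e^{i\chi}\tilde q(x-2wt,t),\qquad \Psi=e^{i\chi\sigma_3/2}\,\tilde\Psi(x-2wt,t,k-w/2),\qquad \chi=wx-w^2t, \tag{2.3}$$
brings the second wall to rest, with Robin parameter $-\beta$. Since $f_{-\beta}=1/f_\beta$, the following *image conditions* are compatible with the time evolution:
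$$\Phi_{12}(k)=f(k)\Phi_{21}(-k^*)^*,\qquad \Phi_{22}(k)=\Phi_{11}(-k^*)^*\qquad\text{at }x=0, \tag{2.4a}$$
$$\Phi_{21}(k)=g(k)\Phi_{12}(w-k^*)^*,\qquad \Phi_{11}(k)=\Phi_{22}(w-k^*)^*\qquad\text{at }x=\ell. \tag{2.4b}$$

We call $\Phi$ the *Jost matrix* of $q$ if it is meromorphic in $\operatorname{Im}k>0$, satisfies (2.1) and (2.4), and is normalized by
$$\phi(t,k):=\Phi^L(0,t,k)=(-k/w)^{-i\nu}\big(e_1+o(1)\big) \tag{2.5}$$
as $k\to\infty$ in each region $\operatorname{Re}k\le0$, $\operatorname{Im}k\ge\varepsilon>0$.

*Every solution has exactly one Jost matrix.* To see this, let $S(t,k)$ be the transfer matrix of the $x$-equation, defined by $\Phi^L(0)=S\,\Phi^L(\ell)$. Then $\Phi^R(\ell)=(\operatorname{adj}S)\,\Phi^R(0)$. Moreover
$$\partial_x|\Phi^L|^2=4\operatorname{Im}k\,|\Phi_{21}|^2,\qquad \partial_x|\Phi^R|^2=-4\operatorname{Im}k\,|\Phi_{12}|^2, \tag{2.6}$$
so $\|S\|\le1$ for $\operatorname{Im}k\ge0$.

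The vector $\phi$ determines $\Phi$ through (2.4a) and the $x$-equation. Condition (2.4b) is then equivalent to a difference equation in $k$:
$$\phi(k)=R(k)\phi(k-w),\qquad R(k)=S(k)\begin{pmatrix}1&0\\0&-g(k)\end{pmatrix}S(w-k^*)^\dagger\begin{pmatrix}1&0\\0&-f(k-w)\end{pmatrix}. \tag{2.7}$$
Appendix A.1 shows that (2.5), (2.7) have a unique solution and that it obeys the $t$-equation. This proves the claim.

Iterating (2.7) gives the time-independent bound
$$|\phi(t,k)|\le\prod_{n\ge0}\max\{1,|f(k-w-nw)|\}\,\max\{1,|g(k-nw)|\}. \tag{2.8}$$
The product converges because $|f_\alpha(k)|=1+O((\operatorname{Re}k)^{-2})$ at fixed $\operatorname{Im}k$. It is the reciprocal of the modulus of a Blaschke product.

Poles of $\Phi$ can arise only from those of $f$ and $g$. They therefore lie on the lines $\operatorname{Re}k\in\frac w2\mathbb Z$, and there are none if $\alpha,\beta\in[0,\infty]$.

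Whenever $\Phi$ has no poles, *both of its columns have norm at most one*. Indeed, dividing a bounded analytic function by a Blaschke product formed from its zeros preserves its supremum. We apply this to (2.8), then to (2.4a), then to (2.4b), and use (2.6) to move in $x$.

### 2.2. Discrete eigenvalues and norming constants

The scattering coefficient $a(k)=\det\Phi$ is independent of $x$ and $t$. At $x=0$ it equals
$$a(k)=\phi_1(k)\phi_1(-k^*)^*-f(k)\phi_2(k)\phi_2(-k^*)^*. \tag{2.9}$$
This formula, its analogue at $x=\ell$, and (2.5) give
$$a(k)=a(-k^*)^*=a(w-k^*)^*=a(k+w),\qquad a(i\infty)=e^{-\pi\nu}. \tag{2.10}$$
The zeros of $a$ are the discrete eigenvalues. By (2.10) they form the orbits described in section 1.

Let $\lambda$ be a zero with $\operatorname{Re}\lambda\notin\frac w2\mathbb Z$. Neither column of $\Phi(\lambda)$ vanishes, because $R$ is invertible off those lines. Hence
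$$\Phi^R(\lambda)=\gamma(\lambda)\Phi^L(\lambda),\qquad \gamma(\lambda)=b(\lambda)e^{2i\theta(x,t,\lambda)}, \tag{2.11}$$
with a constant $b(\lambda)\ne0$.

Using (2.4a) at both $\lambda$ and $-\lambda^*$ gives $\gamma(\lambda)\gamma(-\lambda^*)^*=f(\lambda)$ at $x=0$. Likewise, (2.4b) gives $\gamma(\lambda)\gamma(w-\lambda^*)^*=1/g(\lambda)$ at $x=\ell$. The exponentials cancel in both cases, so
$$b(\lambda)b(-\lambda^*)^*=f(\lambda),\qquad b(\lambda)b(w-\lambda^*)^*=1/g(\lambda). \tag{2.12}$$
The first relation is (1.2). Together the two imply $b(\lambda+w)=b(\lambda)/[f(\lambda)g(\lambda+w)]$, whose solution is
$$b(\lambda+nw)=\sigma^n\,b(\lambda)\frac{h(\lambda+nw)}{h(\lambda)},\qquad h(\lambda)=h_\alpha(\lambda)\,h_\beta(\lambda+w/2). \tag{2.13}$$
Here $\sigma=\sigma_\alpha\sigma_\beta$, with $\sigma_\infty=-1$, $h_\infty=1$, and, for finite $\alpha$,
$$\sigma_\alpha=1,\qquad h_\alpha(\lambda)=\Gamma\Big(\frac{2\lambda+i\alpha}{2w}\Big)\Big/\,\Gamma\Big(\frac{2\lambda-i\alpha}{2w}\Big).$$
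The estimate on $|f_\alpha|$ used for (2.8) shows that $|b|$ is bounded above and away from zero on each orbit.

If $\Phi$ has no poles, $a$ is an analytic function of $\zeta=e^{2\pi ik/w}$ in the unit disc, and $|a|\le1$. The Schwarz lemma and (2.10) then give
$$\sum_{a(\lambda)=0,\ 0\le\operatorname{Re}\lambda<w}2\operatorname{Im}\lambda\le\mathcal M, \tag{2.14}$$
with equality only if $a$ is a Blaschke product in $\zeta$.

### 2.3. The $N$-soliton solutions

Choose distinct points $k_j=(V_j+iA_j)/2$ with $A_j>0$ and $0<V_j<w$, and constants $b_j\ne0$, for $j=1,\dots,N$. Let
$$\Lambda=\{k_j+nw,\ -k_j^*+nw:\ 1\le j\le N,\ n\in\mathbb Z\}.$$
There is exactly one function $b$ on $\Lambda$ that satisfies (2.12) and $b(k_j)=b_j$.

We split $\Lambda$ along a vertical line $\operatorname{Re}k=c$ that avoids it, and define
$$a_+^c(k)=\prod_{c<\operatorname{Re}\lambda<c+w}\frac{\Gamma((\lambda^*-k)/w)}{\Gamma((\lambda-k)/w)},\qquad a_-^c(k)=\prod_{c-w<\operatorname{Re}\lambda<c}\frac{\Gamma((k-\lambda^*)/w)}{\Gamma((k-\lambda)/w)}. \tag{2.15}$$
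Each product runs over $2N$ points of $\Lambda$. By Gauss's product formula, $a^c_+$ and $a^c_-$ are Blaschke products whose zeros are the points of $\Lambda$ to the right and to the left of the line, respectively. By the reflection formula,
$$a_+^c(k)\,a_-^c(k)=a_\Lambda(k):=\prod_{\lambda\in\Lambda_1}\frac{\sin(\pi(k-\lambda)/w)}{\sin(\pi(k-\lambda^*)/w)},\qquad \Lambda_1=\{k_j,\,w-k_j^*\}_{j=1}^N. \tag{2.16}$$

Let $Z$ consist of the points $\lambda\in\Lambda$ with $\operatorname{Re}\lambda<c$ and the conjugates of those with $\operatorname{Re}\lambda>c$. With $\gamma$ as in (2.11), define coefficients on $Z$ by
$$C_\lambda=\frac{\gamma(\lambda)a_+^c(\lambda)}{\dot a_-^c(\lambda)}\quad(\operatorname{Re}\lambda<c),\qquad C_{\lambda^*}=-\bigg[\frac{a_-^c(\lambda)}{\gamma(\lambda)\dot a_+^c(\lambda)}\bigg]^*\quad(\operatorname{Re}\lambda>c). \tag{2.17}$$

*For $t>0$, the linear system*
$$X_z=1-\sum_{z'\in Z}\frac{C_{z'}^*Y_{z'}}{z-z'^*},\qquad Y_z=\sum_{z'\in Z}\frac{C_{z'}X_{z'}}{z^*-z'}\qquad(z\in Z) \tag{2.18a}$$
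*has a unique bounded solution. The function*
$$q(x,t)=-2i\sum_{z\in Z}C_zX_z \tag{2.18b}$$
*is independent of $c$ and is a smooth solution of (1.1), (1.3). Its mass is $2\sum_jA_j$, and its scattering data are $a_\Lambda$ and $b$.*

## 3. Relations between the norming constants and the boundary conditions

We now prove the statement above, showing in particular that the necessary relations (2.12) are also sufficient for the BCs.

### 3.1. Summation over the mirror solitons

For $\lambda=(V+iA)/2$ we have $|\gamma(\lambda)|=|b(\lambda)|e^{-A(x-2Vt)}$. At a zero of $a_\pm^c$ we have $|\dot a_\pm^c|\ge|\dot a_\Lambda|$, which is bounded below by periodicity. Hence $C_z$ and its $(x,t)$-derivatives decay exponentially in $|z|$, locally uniformly for $t>0$.

The sets $Z$ and $Z^*$ are a positive distance apart. Thus (2.18a) is a compact perturbation of the identity on bounded sequences, and it depends smoothly on $(x,t)$.

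With $X_z=M_{11}(z)$ and $Y_z=M_{12}(z^*)$, it is the first row of the system
$$M^L(k)=e_1-\sum_z\frac{C_z^*M^R(z^*)}{k-z^*},\qquad M^R(k)=e_2+\sum_z\frac{C_zM^L(z)}{k-z}.$$
Each row $y$ of $M$ obeys the residue conditions
$$\operatorname{Res}_z y_2=C_z\,y_1(z),\qquad \operatorname{Res}_{z^*}y_1=-C_z^*\,y_2(z^*). \tag{3.1}$$
If two rows $y,y'$ obey (3.1), the residues cancel in $y_1y_2'-y_2y_1'$ and in $y(k)y'(k^*)^\dagger$. Both functions are therefore entire.

Outside disjoint discs of a fixed radius around the poles, all the sums have asymptotic expansions in $1/k$. The maximum principle controls entire functions inside the discs, so Liouville's theorem applies as it does for finitely many poles.

A solution $y$ of the homogeneous system thus satisfies $y(k)y(k^*)^\dagger=0$. For real $k$ this says $|y|^2=0$. By the Fredholm alternative, $M$ exists, is unique, and is smooth in $(x,t)$. Liouville's theorem also gives
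$$\det M=1,\qquad M(k)M(k^*)^\dagger=I. \tag{3.2}$$

The matrix $\Psi=Me^{i\theta\sigma_3}$ obeys residue conditions independent of $x$ and $t$. So $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are entire, and hence polynomial. Writing $M=I+M^{(1)}/k+M^{(2)}/k^2+\cdots$, we find that $M$ solves (2.1) with
$$Q=-i[\sigma_3,M^{(1)}],\qquad M^{(1)}_x-i[\sigma_3,M^{(2)}]=QM^{(1)},\qquad H=-2kQ+2M^{(1)}_x. \tag{3.3}$$
By (3.2) and (3.3), these are the matrices $Q,H$ of section 2.1 for $q=-2iM^{(1)}_{12}$, and $\partial_xM^{(1)}_{11}=i|q|^2/2$. Hence (2.18b) solves (1.1).

Now put $\Phi=M\operatorname{diag}(a^c_+,a^c_-)$. By (2.17) and (3.1), $\Phi$ is analytic and bounded in the upper half plane and satisfies (2.11) on $\Lambda$. It is unitary on $\mathbb R$, so $\|\Phi\|\le1$. With (2.11) and (3.2), this bounds the residues of $M$:
$$\|\operatorname{Res}_\lambda M\|=\|\operatorname{Res}_{\lambda^*}M\|\le\frac{|\gamma(\lambda)|^{\pm1}}{|\dot a_\Lambda(\lambda)|}\qquad\text{for }\pm(c-\operatorname{Re}\lambda)>0. \tag{3.4}$$

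For another line $c'$, the matrix $\Phi\operatorname{diag}(a^{c'}_+,a^{c'}_-)^{-1}$ differs from $M$ by a rational diagonal factor that tends to $I$ at infinity. By (2.11) and (3.2) it obeys the residue conditions for $c'$. Uniqueness shows that $\Phi$ and $q$ do not depend on $c$.

### 3.2. The two walls

Take $c=0$ and $x=0$. From (2.15), $a^0_-(k)=a^0_+(-k^*)^*$. The first relation in (2.12) then gives $C_{-z}=C_z/f(z)$ for all $z\in Z$.

For finite $\alpha$, let $K(k)=2k\sigma_3+i\alpha I$. The last identity says that $M(-k)K(k)$ obeys (3.1). Therefore $M(-k)K(k)M(k)^{-1}$ is entire, and its expansion at infinity gives
$$M(-k)K(k)M(k)^{-1}=2k\sigma_3+\big(i\alpha-4M^{(1)}_{11}\big)I.$$
Taking determinants shows that $M_{11}^{(1)}(0,t)\in\{0,i\alpha/2\}$. This quantity is continuous in $t$, and it tends to zero as $t\to\infty$ by (3.4). Hence
$$M^{(1)}_{11}=0,\qquad M(-k)K(k)=K(k)M(k)\qquad\text{at }x=0. \tag{3.5}$$

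The $(1,2)$ entry of (3.5) yields $2M^{(2)}_{12}+i\alpha M^{(1)}_{12}=0$. Since $M^{(1)}_{22}=-M^{(1)}_{11}=0$, (3.3) yields $2iM^{(2)}_{12}=\partial_xM^{(1)}_{12}$. Together these give $q_x=\alpha q$.

For $\alpha=\infty$ we take $K=I$. Then $M$ is even in $k$, so $M^{(1)}=0$ and $q=0$. In both cases, (3.2) and (3.5) imply (2.4a).

For the moving wall, take $c=w/2$ and apply (2.3). The set $\Lambda-w/2$ is symmetric about the imaginary axis, and the second relation in (2.12) becomes (1.2) with parameter $-\beta$. The same argument gives the second BC and (2.4b). It also gives $M^{(1)}_{11}(\ell,t)=0$ for $c=w/2$.

Finally,
$$\frac{a_+^0(k)}{a_+^{w/2}(k)}=a_N(k):=\prod_{j=1}^N\frac{k-k_j}{k-k_j^*}=1-\frac ik\sum_jA_j+O(k^{-2}).$$
For $c=0$, the coefficient $M^{(1)}_{11}$ therefore goes from $0$ at $x=0$ to $i\sum A_j$ at $x=\ell$. Thus $\mathcal M=2\sum A_j$. Stirling's formula applied to $a^0_+$ now gives (2.5), so $\Phi$ is the Jost matrix of $q$. This completes the proof.

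## 4. Soliton behavior

### 4.1. Separation of the walls

Take $c=0$. Let $M_N$ solve the finite system in which only the points $k_1^*,\dots,k_N^*$ of $Z$ are kept, with unchanged coefficients. Its potential $q_N$ is the $N$-soliton solution on the line with Jost matrix $\Phi_N=M_N\operatorname{diag}(a_N,1)$. By (2.17), its norming constants are
$$\hat b_j=b_j\,a_+^{w/2}(k_j)\big/a_-^0(k_j). \tag{4.1}$$
This ratio of Gamma functions is the total position and phase shift caused by all the mirror solitons. Every choice of nonzero $\hat b_j$ occurs.

The matrix $MM_N^{-1}$ is regular at $k_j$ and $k_j^*$. It equals $I$ plus the sum of its other polar parts, and its $1/k$ coefficient is $M^{(1)}-M_N^{(1)}$. At those other poles $M_N^{-1}$ is bounded uniformly in $x,t$, because $\|\Phi_N\|\le1$. Summing (3.4) gives, for $t\ge1$,
$$\sup_{0\le x\le\ell}|q-q_N|\le\text{const}\cdot e^{-\mu t},\qquad \mu=2\min_j\big[A_j\min(V_j,w-V_j)\big]. \tag{4.2}$$

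The same comparison applies as $w\to\infty$ with $x$, $t>0$, $k_j$ and $b_j$ fixed, if we also keep the points $-k_j^*$. The remaining residues tend to zero by (3.4), and $a_+^0\to a_N$. Thus $q$ tends to the $2N$-soliton solution constrained by (1.2), which is the solution of [6].

### 4.2. Uniqueness

*Let $q$ be any solution of (1.1), (1.3) with $\|q-q_N\|_{L^2(0,\ell)}\to0$ as $t\to\infty$. Then $q$ is given by (2.18), with the $b_j$ determined by (4.1).* No rate of convergence is assumed. We prove this by identifying the Jost matrix of $q$.

By (4.2), $\mathcal M=2\sum A_j$, and the mass of $q_N$ outside $(0,\ell)$ tends to zero. The bound (3.4) for $q_N$ gives $\Phi_N\to\operatorname{diag}(a_N,1)$ at $x=0$ and $\Phi_N\to\operatorname{diag}(1,a_N)$ at $x=\ell$.

The transfer matrix of $q_N$ is $\Phi_N(0)\operatorname{diag}(1,e^{2ik\ell})\Phi_N(\ell)^{-1}$. It therefore tends to $\operatorname{diag}(a_N,0)$ uniformly for $\operatorname{Im}k\ge\varepsilon$, where near the $k_j$ we use the maximum principle. By appendix A.2, so does the transfer matrix of $q$. Hence, uniformly away from the poles of $R$ and from the real axis,
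$$R(t,k)\to\operatorname{diag}(\omega(k),0),\qquad \omega(k)=a_N(k)\,a_N(w-k^*)^*.$$
The zeros of $\omega$ are the points of $\Lambda_1$.

Let $X_0$ be a compact subset of the upper half plane such that $X=\bigcup_{n\ge0}(X_0-nw)$ contains no zero of $\omega$ and no pole of $R$. For large $t$, every $R(t,k)$ with $k\in X$ maps the cone $|\phi_2|\le|\phi_1|$ into itself. By (2.5), $\phi(k-nw)$ lies in this cone for large $n$. So, uniformly on $X$ as $t\to\infty$,
$$\phi_2(k)/\phi_1(k)\to0,\qquad \phi_1(k)/\phi_1(k-w)-\omega(k)\to0. \tag{4.3}$$

We first exclude poles. If $\alpha<0$, then $f$ has a pole at $k=-i\alpha/2$. There $H_{21}=0$ by (2.2), so $|\phi_2|$ is constant in time. It tends to zero by (2.8) and (4.3), so it vanishes. Thus (2.4a) creates no pole.

If $\beta<0$, then $g$ has a pole at $k=(w-i\beta)/2$. There $|\Phi_{12}(\ell,t,k)|$ is constant, by (2.2) in the moving frame. It tends to zero, because the first row of $\operatorname{adj}S$ tends to zero while $\Phi^R(0,t,k)$ is bounded by (2.8). Thus (2.4b) creates no pole either, and $\Phi$ is analytic.

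Next we locate the zeros of $a$. Take for $X_0$ a small circle about $k_j$ or $-k_j^*$, and fix a large $t$. On circles far to the left, $\phi_1$ has winding number zero by (2.5). By (4.3), it then winds once on the circle about $k_j$ and zero times on the circle about $-k_j^*$.

By (2.9) and (4.3), $a$ has a zero inside the first circle. The radius is arbitrary and $a$ is independent of $t$, so $a(k_j)=0$. Hence $a$ vanishes on $\Lambda$, equality holds in (2.14), and $a=a_\Lambda$.

The columns of $\Phi$ have norm at most one, and $|\det\Phi|=1$ on $\mathbb R$. Its boundary values are therefore unitary. Let $\Phi^s$ be the Jost matrix of the solution $q^s$ given by (2.18) with $b_j=b(k_j)$. By (2.12), $\Phi$ and $\Phi^s$ have the same kernels on all of $\Lambda$.

Appendix A.4 now gives $\Phi=U(x,t)\Phi^s$ with $U$ independent of $k$. The $x$-equation forces $U$ to be diagonal and independent of $x$, and (2.5) gives $U=I$. Hence $q=q^s$.

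It remains to check (4.1). The limit $q_N'$ of $q^s$ satisfies $\|q_N-q_N'\|_{L^2(\mathbb R)}\to0$. By appendix A.2, their Jost columns at $k_j$ differ by $o(1)$, uniformly in $x$. At $x=2V_jt$ we have $|e^{2i\theta(k_j)}|=1$. The columns stay away from zero there, because $\dot a_N(k_j)\ne0$ and $\dot\Phi_N(k_j)$ is bounded. Relation (2.11) then shows that $q_N$ and $q_N'$ have the same norming constants.

### 4.3. Collapse of the interval

As $t\to0$, mirror solitons of ever higher speed cross the interval, which becomes much narrower than any of them. The natural observables are then the masses in the modes of the interval.

Let $u_m$ be the orthonormal eigenfunctions of $-\partial_x^2$ on $(0,\ell)$, with a Dirichlet BC at a wall whose parameter is infinite and a Neumann BC otherwise. The eigenvalues are $(\pi m/\ell)^2$. The index runs over $0,1,2,\dots$ if $\alpha,\beta$ are both finite, over $1,2,\dots$ if both are infinite, and over $\frac12,\frac32,\dots$ otherwise. In all cases $e^{2\pi im}=\sigma$. Put
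$$I_m(t)=\Big|\int_0^\ell q\,u_m\,dx\Big|^2.$$

With $\zeta_\lambda=e^{2\pi i\lambda/w}$, define
$$d_m(\lambda)=e^{2\pi im\lambda/w}\,\frac{h(\lambda)}{b(\lambda)},\qquad T_m=\bigg(\frac{1+d_m(\lambda)^*d_m(\lambda')}{1-\zeta_\lambda^*\zeta_{\lambda'}}\bigg)_{\lambda,\lambda'\in\Lambda_1},\qquad \tau_m=\det T_m. \tag{4.4}$$
By (2.13), $d_m$ has period $w$ on $\Lambda$. The matrix $T_m$ is a sum of two positive definite Gram matrices, so $\tau_m>0$.

*For the solution (2.18), each $I_m(t)$ has a limit $I_m$ as $t\to0$, and*
$$I_m=\frac w\pi\log\frac{\tau_{m-1}\tau_{m+1}}{\tau_m^2}\quad(m>0),\qquad \sum_mI_m=2\sum_jA_j. \tag{4.5}$$
The second identity says that no mass escapes to infinitely high modes. It also determines $I_0$ when that mode is present.

As an example, let $N=1$, and put $\eta=\pi A_1/w$, $\vartheta=\pi V_1/w$ and $|b_1|=e^{-\eta\rho}$. For two Dirichlet walls (upper sign) or two Neumann walls (lower sign), $\tau_m$ is a constant multiple of $e^{-2\eta m}\Delta_m$, where
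$$\Delta_m=\sin^2\vartheta\,\cosh2\eta m\pm\sinh^2\eta\,\cos2\vartheta m+(\sinh^2\eta+\sin^2\vartheta)\cosh2\eta\rho. \tag{4.6}$$
Thus $I_m=(w/\pi)\log(\Delta_{m-1}\Delta_{m+1}/\Delta_m^2)$.

For a slow wall, let $w\to0$ with $A_1$, $\vartheta$ and $\rho>0$ fixed. Then $(2\eta)^{-1}\log\Delta_m\to\max(m,\rho+1)$, and
$$I_m\to2A_1\max\{0,\,1-|m-1-\rho|\}.$$
In this limit the whole soliton ends up in at most two adjacent modes.

### 4.4. Derivation of the mode masses

We analyze the Jost matrix at $x=0$ on two scales. Variations of $k$ of order $1/\ell$ detect the mode masses, and variations of order one detect the norming constants. Matching the two gives (4.5).

Set $\kappa=2\ell k$, and let $\Sigma$ consist of $0$ and the points $\pm\pi m$. Appendix A.3 proves the following estimates as $t\to0$, uniformly for $\kappa$ in compact subsets of $\{\operatorname{Im}\kappa\ge0\}\setminus\Sigma$:
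$$R_{11}=1+O(\ell),\qquad R_{12},R_{21}=O(\ell^{1/2}),\qquad R_{22}=\sigma e^{2i\kappa}+O(\ell), \tag{4.7a}$$
$$R_{11}+\frac{R_{12}R_{21}}{1-R_{22}}=1-i\ell\,G(t,\kappa)+O(\ell^2), \tag{4.7b}$$
where
$$G(t,\kappa)=\sum_mI_m(t)\Big(\frac1{\kappa-\pi m}+\frac1{\kappa+\pi m}\Big).$$

*Slow variation of $\phi$.* Let $\mathcal O$ be a bounded open subset of the upper half plane whose closure avoids $\Sigma$. For $k\in\mathcal O/2\ell$, let $D(k)$ be the distance from $k$ to the boundary of $\mathcal O/2\ell$. The constants $C$ below may depend on $\mathcal O$, but not on $t$ when $t$ is small.

The second row of (2.7), with $R$ evaluated at $k+w$, reads
$$(1-R_{22})\phi_2(k)=R_{21}\phi_1(k)-[\phi_2(k+w)-\phi_2(k)]. \tag{4.8}$$
Here $|1-R_{22}|$ is bounded below. By Cauchy's estimate, the bracket is at most $w/(r_0-w)$ times the supremum of $|\phi_2|$ on the disc of radius $r_0$ about $k$. For a large fixed $r_0$ we obtain
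$$\sup_{D>r+r_0}|\phi_2|\le\tfrac14\sup_{D>r}|\phi_2|+C\ell^{1/2}.$$
Since $|\phi|\le1$, iteration gives $|\phi_2|\le C(\ell^{1/2}+4^{-D/r_0})$. The first row of (2.7) then gives $|\phi_1(k+w)-\phi_1(k)|\le C(\ell+4^{-D/r_0})$.

We apply the same iteration to the identity
$$w\dot\phi_1(k)=\phi_1(k+w)-\phi_1(k)-\int_0^w[\dot\phi_1(k+y)-\dot\phi_1(k)]\,dy,$$
starting from $|\dot\phi_1|\le1$ for $D\ge1$. The result is
$$|\dot\phi_1(k)|\le C\big(\ell+2^{-D(k)/r_0}\big)\qquad(D\ge1). \tag{4.9}$$

*The outer limit.* Take any sequence $t\to0$. Along a subsequence, every $I_m(t)$ converges to some $I_m$, and $\phi_1(t,\kappa/2\ell)$ converges locally uniformly in $\operatorname{Im}\kappa>0$ to some $\delta(\kappa)$. Also $G(t,\kappa)$ converges to the corresponding sum $G(\kappa)$, since its terms are $O(I_m(t)/m^2)$.

On compact subsets of $\operatorname{Im}\kappa>0$ we have $\phi_2=O(\ell^{1/2})$. By Cauchy's estimate the bracket in (4.8) is then $O(\ell^{3/2})$. Eliminating $\phi_2$ and using (4.7b), we find
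$$\phi_1(k+w)-\phi_1(k)=-i\ell G\phi_1(k)+O(\ell^2).$$
A step $w$ in $k$ is a step $2\ell w$ in $\kappa$. Passing to the limit here and in (2.9) gives
$$2w\,\delta'(\kappa)=-iG(\kappa)\delta(\kappa),\qquad \delta(\kappa)\,\delta(-\kappa^*)^*=e^{-\pi\nu}. \tag{4.10}$$
So $\delta$ extends analytically across $\mathbb R\setminus\Sigma$. There $G$ is real, and $|\delta|$ is locally constant. Near $\pi m$, $\delta$ is a nonvanishing analytic multiple of $(\kappa-\pi m)^{-iI_m/2w}$, which gives
$$|\delta(\pi m-0)|^2=e^{\pi I_m/w}\,|\delta(\pi m+0)|^2\qquad(m>0). \tag{4.11}$$
The same jump occurs at $-\pi m$. At the origin the exponent is $2\pi I_0/w$, or zero if there is no such mode.

*The inner limit.* Fix $\kappa_0=\pi(m-s)>0$ with $0<s<1$, and choose integers $n=n(t)$ with $2\ell wn\to\kappa_0$. By Stirling's formula, $h(\lambda+nw)$ is asymptotic to a phase factor independent of $\lambda$. Also $8twn\to2\kappa_0/w$. Hence (2.13) gives phase factors $\epsilon_n$ such that, at $x=0$ and for each $\lambda\in\Lambda$,
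$$\epsilon_n\,\gamma(\lambda+nw)\to e^{-2i\kappa_0\lambda/w}\,\frac{b(\lambda)}{h(\lambda)}=\frac{e^{2\pi is\lambda/w}}{d_m(\lambda)}.$$

By (3.2), $\Phi$ extends to a fixed strip below the real axis with a uniform bound. Along a further subsequence, $\Phi(0,t,k+nw)\operatorname{diag}(1,\epsilon_n)$ therefore converges locally uniformly in the closed upper half plane to a matrix $\Theta(k)$.

This limit is bounded, analytic and unitary on $\mathbb R$, and its determinant is a unimodular multiple of $a_\Lambda$. By (2.11) and (4.7a),
$$\Theta^R(\lambda)=\frac{e^{2\pi is\lambda/w}}{d_m(\lambda)}\,\Theta^L(\lambda),\qquad \Theta^L(k+w)=\operatorname{diag}(1,e^{-2\pi is})\,\Theta^L(k). \tag{4.12}$$

We can identify $\Theta$ explicitly. Let $P(\zeta)$ be the rational matrix (A.4), which is unitary on $|\zeta|=1$ and has kernel $(-1,d_m(\lambda))^T$ at $\zeta_\lambda$. Choose a unitary $U_0$ such that $U_0P(0)e_1$ is parallel to $e_1$. With $\zeta^s=e^{2\pi isk/w}$, set
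$$\tilde\Theta(k)=\operatorname{diag}(1,\zeta^{-s})\,U_0P(\zeta)\operatorname{diag}(1,\zeta^s).$$
This matrix is bounded, because $(U_0P)_{21}$ vanishes at $\zeta=0$. It has all the properties just listed for $\Theta$.

By appendix A.4, $\Theta=U\tilde\Theta$ with a constant unitary $U$. The second relation in (4.12) forces $U_{21}\tilde\Theta_{11}\equiv0$. Since $\det P(0)\ne0$, it follows that $U$ is diagonal. Thus $|\Theta_{11}(i\infty)|=|P(0)e_1|$.

Let $\mathbf 1$ be the vector of ones. The entries of $T_m-\mathbf 1\mathbf 1^T$ are those of $T_{m-1}$ multiplied by $\zeta_\lambda^*\zeta_{\lambda'}$, and $\prod_{\Lambda_1}|\zeta_\lambda|^2=e^{-2\pi\nu}$. So (A.5) gives
$$|\Theta_{11}(i\infty)|^2=1-\mathbf 1^TT_m^{-1}\mathbf 1=\frac{\det(T_m-\mathbf 1\mathbf 1^T)}{\det T_m}=e^{-2\pi\nu}\,\frac{\tau_{m-1}}{\tau_m}. \tag{4.13}$$

*Matching.* Take for $\mathcal O$ a small half disc centered at $\kappa_0$. Integrate (4.9) from $nw+iy$ to $nw+ir/2\ell$, with $y\ge1$ and $r$ small. Letting $t\to0$ gives
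$$|\Theta_{11}(iy)-\delta(\kappa_0+ir)|\le C\big(r+2^{-y/r_0}\big).$$
Hence $\delta(\kappa_0)=\Theta_{11}(i\infty)$. Inserting (4.13) on both sides of (4.11) proves the first formula in (4.5).

As $m\to\infty$, $\tau_m$ tends to a positive Cauchy determinant. So $|\delta|\to e^{-\pi\nu}$ as $\kappa\to+\infty$, and $|\delta|\to1$ as $\kappa\to-\infty$ by (4.10). Multiplying all the jumps gives $\sum I_m=w\nu=\mathcal M$.

The values $I_m$ do not depend on the subsequence. The limits therefore exist, and (4.5) is proved.

## 5. Discussion

Several ingredients above come from earlier work. The matrix $R$ is Sklyanin's double-row monodromy [3], with the two reflections centered at different points of the spectral plane. Shifts of this kind occur in quantum boundary problems, most recently for time-dependent couplings on a fixed interval [18]. The definition of $a(k)$ follows Birkhoff's connection theory for difference equations [19]. Moving poles between columns, as in (2.17), is a standard Riemann–Hilbert device [20], and section 3.2 is close to the dressing method for one wall [21]. Other solutions with infinitely many solitons on the line were constructed in [22, 23].

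For Dirichlet and Neumann walls, $e^{-ix^2/4t}q$ extends to a periodic function of $x/t$. Solutions of this type were constructed by Banica and Vega from sums of Dirac masses at $t=0$ [24]. In that setting, (4.1) and (4.5) connect the strengths of the masses to the solitons seen at large times, with no smallness assumption. We also note that $\tau_m$ has the form of a multi-soliton determinant of the Ablowitz–Ladik lattice [25], with the mode number as the lattice site. To our knowledge, the solutions (2.18), their uniqueness and formula (4.5) are new even for these BCs.

Some cases are not covered. The construction needs $w\ne0$, and we have not shown that it converges to the finite-gap solutions of [14] when the walls come to rest. As in [6], the soliton formula excludes multiple eigenvalues and solitons bound to a wall. Finally, the Jost matrix and the relations (2.10), (2.12) hold for every solution, but we have solved the inverse problem only in the absence of radiation.

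## Appendix: Estimates for the scattering problem

Throughout, $\operatorname{Im}k\ge0$. A solution $y$ of the $x$-equation for the first column satisfies
$$y_1(x)=y_1(\ell)-\int_x^\ell qy_2\,dx',\qquad y_2(x)=e^{2ik(\ell-x)}y_2(\ell)+\int_x^\ell e^{2ik(x'-x)}q^*y_1\,dx'. \tag{A.1}$$
By (2.6), $|y(x)|\le|y(\ell)|$.

### A.1. The difference equation

Fix $t$. Integration by parts in (A.1) gives, as $k\to\infty$,
$$S_{11}=1-\frac{i\mathcal M}{2k}+O(k^{-2}),\qquad S_{12},S_{21}=O(k^{-1}),\qquad S_{22}=e^{2ik\ell}+O(k^{-1}).$$
Write $\phi=(-k/w)^{-i\nu}\psi$. Then $\psi(k)=\tilde R(k)\psi(k-w)$, with $\tilde R=(1-w/k)^{-i\nu}R$.

The region $\Omega=\{\operatorname{Re}k\le0,\ \operatorname{Im}k\ge\varepsilon,\ |k|\ge r\}$ is invariant under $k\mapsto k-w$. For large $r$ we have, on $\Omega$,
$$\tilde R_{11}=1+O(k^{-2}),\qquad \tilde R_{12},\tilde R_{21}=O(k^{-1}),\qquad |\tilde R_{22}|,\ |\det\tilde R|\le c_0<1.$$
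Consider the equations
$$\psi_1(k)=1+\sum_{n\ge0}\big[(\tilde R(k-nw)-I)\,\psi(k-nw-w)\big]_1,\qquad \psi_2(k)=\big[\tilde R(k)\psi(k-w)\big]_2.$$
On $\Omega$ we have $\sum_n|k-nw|^{-3/2}=O(|k|^{-1/2})$. For large $r$, the right sides therefore define a contraction in the norm $\max(\sup|\psi_1|,\sup|k|^{1/2}|\psi_2|)$. The fixed point is analytic and equals $e_1+O(|k|^{-1/2})$. Equation (2.7) extends it meromorphically.

Uniqueness holds along each sequence $k-nw$ separately. The determinants $W_n$ of two bounded solutions satisfy $|W_n|\le c_0|W_{n+1}|$ for large $n$, so they vanish. The solutions are thus proportional, and they coincide if both tend to $e_1$.

For the time dependence, evolve $\phi(t_0,k)$ by the $t$-equation at $x=0$ to a time $t<t_0$. The result satisfies (2.7) at time $t$, because the image conditions and the $x$-equation are compatible with this evolution. We need only check its normalization.

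Substituting $\phi=(I+i\sigma_3Q/2k)\,y$ in the $t$-equation gives
$$y_t=\big(\operatorname{diag}(0,4ik^2)+F\big)y,$$
where $F=O(1)$ and the diagonal of $F$ is $O(1/k)$. As $\operatorname{Re}k\to-\infty$ with $\operatorname{Im}k$ fixed, $y_2$ is damped backward in time at the rate $8|\operatorname{Re}k|\operatorname{Im}k$. Gronwall's inequality and Duhamel's formula give $y_2(t)=O(1/k)$ and $y_1(t)-y_1(t_0)=O(1/k)$.

The normalization is thus preserved along $k-nw$. By uniqueness, the evolved vector is $\phi(t,k)$.

### A.2. Dependence on the potential

Let $S_q(x,x')$ be the transfer matrix from $x'$ back to $x\le x'$. For $\operatorname{Im}k\ge\varepsilon$, and with a constant independent of the interval,
$$\|S_q-S_p\|\le C_\varepsilon\big(1+\|q\|_{L^2}+\|p\|_{L^2}\big)\|q-p\|_{L^2}. \tag{A.2}$$
To prove this, write
$$S_q-S_p=-\int_0^\ell S_q(0,x)\,(Q_q-Q_p)(x)\,S_p(x,\ell)\,dx.$$
The middle factor is off-diagonal. So each term contains the second column of $S_q(0,x)$ or the second row of $S_p(x,\ell)$.

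By (A.1), its adjoint version and Young's inequality, these have $L^2$ norms at most $C_\varepsilon(1+\|q\|_{L^2})$ and $C_\varepsilon(1+\|p\|_{L^2})$, respectively. The other transfer factor is bounded by one, and the Cauchy–Schwarz inequality gives (A.2). Letting an endpoint go to infinity gives the same bound for the Jost columns on the line.

### A.3. Short intervals

Since $\|q\|_{L^1}\le(\mathcal M\ell)^{1/2}$, iterating (A.1) gives
$$S_{11}=1-\iint_{x<x'}q(x)q^*(x')e^{2ik(x'-x)}dx\,dx'+O(\ell^2),\qquad S_{22}=e^{i\kappa}+O(\ell),$$
$$S_{12}=-\int_0^\ell qe^{2ik(\ell-x)}dx+O(\ell^{3/2}),\qquad S_{21}=\int_0^\ell q^*e^{2ikx}dx+O(\ell^{3/2}).$$
On the compact sets considered in (4.7), $f(k-w)=\sigma_\alpha+O(\ell)$ and $g(k)=\sigma_\beta+O(\ell)$. Replacing $w-k^*$ by $-k^*$ changes each exponential by $O(\ell)$.

With $p(x)=e^{2ikx}+\sigma_\beta e^{2ik(2\ell-x)}$, the product (2.7) therefore has the entries
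$$R_{11}=1-\iint q(x)q^*(x')\big[e^{2ik|x-x'|}+\sigma_\beta e^{2ik(2\ell-x-x')}\big]dx\,dx'+O(\ell^2),$$
$$R_{12}=-\sigma_\alpha\!\int qp\,dx+O(\ell^{3/2}),\qquad R_{21}=\int q^*p\,dx+O(\ell^{3/2}),\qquad R_{22}=\sigma e^{2i\kappa}+O(\ell).$$
This proves (4.7a).

The left side of (4.7b) now equals $1-\iint q(x)q^*(x')\mathcal G(x,x')\,dx\,dx'+O(\ell^2)$. The kernel $\mathcal G$ is symmetric, and
$$\mathcal G(x,x')=\frac{(e^{-2ikx}+\sigma_\alpha e^{2ikx})\,p(x')}{1-\sigma e^{2i\kappa}}\qquad(x<x'). \tag{A.3}$$
It satisfies the same BCs as the $u_m$, and its $x$-derivative jumps by $4ik$ at $x=x'$. It is thus $-4ik$ times the Green's function of $-\partial_x^2-4k^2$. Expanding in the $u_m$ gives (4.7b).

### A.4. Matrices with unitary boundary values

Let $\Theta$ and $\tilde\Theta$ be bounded analytic $2\times2$ matrices in the upper half plane, with unitary boundary values almost everywhere. Suppose that their determinants are unimodular multiples of $a_\Lambda$ and that their kernels agree on $\Lambda$. Then *$U=\Theta\tilde\Theta^{-1}$ is a constant unitary matrix.*

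Indeed, $\Theta\operatorname{adj}\tilde\Theta$ vanishes on $\Lambda$, so $U$ is analytic. It is bounded, because $1/a_\Lambda$ is bounded outside small discs around $\Lambda$. The same holds for $U^{-1}$, which equals $U^\dagger$ on $\mathbb R$. Each entry of $U$ and its conjugate are thus boundary values of bounded analytic functions, so each entry is constant.

The matrix $P$ of section 4.4 is given by a classical interpolation formula [26]. Let $v$ be the $2\times2N$ matrix with columns $(-1,d_m(\lambda))^T$ for $\lambda\in\Lambda_1$, and let $E=\operatorname{diag}(\zeta_\lambda)$. Then $T_m-E^\dagger T_mE=v^\dagger v$. Define
$$P(\zeta)=I-(1-\zeta)\,v\,(I-E)^{-1}T_m^{-1}(I-\zeta E^\dagger)^{-1}v^\dagger. \tag{A.4}$$
By the definition of $T_m$, $P(\zeta_\lambda)$ annihilates the corresponding column of $v$. Expanding $P^\dagger P$ and substituting for $v^\dagger v$ gives
$$I-P(\zeta)^\dagger P(\zeta)=(1-|\zeta|^2)\,v\,(I-\zeta^*E)^{-1}T_m^{-1}(I-\zeta E^\dagger)^{-1}v^\dagger. \tag{A.5}$$
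Thus $P$ is unitary on the unit circle. Its determinant is a Blaschke product of degree at most $2N$ that vanishes at the $2N$ points $\zeta_\lambda$. It is therefore a unimodular multiple of $a_\Lambda$.
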